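# Soliton-based multichannel transmission over unlimited distances with fixed linear gain-loss

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that fixed frequency dependent linear gain-loss can stabilize any number of periodic soliton sequences in a Kerr nonlinear waveguide loop at all propagation distances. The gain-loss profile is explicit. It amplifies one weak pump line per channel and absorbs every other frequency. Four-wave mixing with a lossy idler band then feeds the solitons and damps the radiation. The distortion can be kept below any prescribed tolerance, even under small persistent perturbations, and strongly distorted inputs are restored up to a sharp energy threshold. The result holds for the coupled nonlinear Schrödinger (NLS) model of waveguide couplers and for the full NLS equation of a single waveguide.

## I. Introduction

In wavelength-division multiplexing, pulse sequences with different carrier frequencies share one optical link. In a closed Kerr loop they collide repeatedly, and the radiation they emit cannot escape. Chakraborty, Peleg, and Nguyen [1] traced the resulting breakup to resonant sidebands. They proposed a waveguide coupler with weak linear gain around each carrier and strong loss elsewhere. Their simulations for two and three channels reached the distance $z=5000$. However, the amplitudes dropped from 1 to values as low as about 0.77, and the pulses within a sequence moved relative to one another.

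Related and later studies added delayed Raman response or nonlinear gain-loss [2–4]. They reached, for example, $z=12050$ with three channels [2], and they treated up to five sequences [4]. These results rest on reduced amplitude equations and finite-distance simulations. We know of no published proof of stability at all distances for the model of Ref. [1].

There is a classical obstacle. The gain that compensates a fixed filter also amplifies radiation inside the passband [5]. The usual remedies require an additional ingredient, such as nonlinear gain [5], sliding filters [6], a Raman frequency shift [3], or linear coupling to a lossy core [7].

Here we show that the model of Ref. [1] needs no such addition. We construct a $z$-independent linear gain-loss profile that stabilizes $N$ sequences at all distances, for every $N$, provided that the stop-band loss and the channel spacing are large enough. The construction also works in a single waveguide, a case that Ref. [1] regarded as very difficult.

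Several known ideas enter. Comb filters are used in mode locking by dissipative four-wave mixing [8], and idler loss is known to produce signal gain [9]. The effective damping that we obtain has the form introduced phenomenologically by Pitaevskii [10]. Decoupling by group velocity mismatch is a standard averaging effect [11]. Our contribution is a linear profile that generates this damping, together with a proof of stability for the full propagation equations.

## II. The coupled-NLS propagation model

Rescaling the fields sets the Kerr coefficient to $\gamma=2$. The model of Ref. [1] is then

$$
i\partial_z\psi_j+\partial_t^2\psi_j+2|\psi_j|^2\psi_j+4\sum_{l\ne j}|\psi_l|^2\psi_j=\tfrac i2\,g(D-\beta_j)\psi_j+in_j,\qquad 1\le j\le N, \tag{1}
$$

where $D=-i\partial_t$ and $g$ is the real gain-loss function. We have added perturbations $n_j(t,z)$, which vanish in Ref. [1]. The loop holds $J\ge1$ time slots of width $T$, so the fields are $JT$-periodic in $t$. The carriers satisfy $\beta_j\in\kappa\mathbb Z$, where $\kappa=2\pi/T$, and $\beta_{j+1}-\beta_j\ge\Delta\beta$.

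We write $\langle f\rangle$ for the mean over the loop and set

$$
(f_1,f_2)=\mathrm{Re}\langle f_1\bar f_2\rangle,\qquad \|f\|_2^2=(f,f),\qquad \|f\|_{H^1}^2=\|f\|_2^2+\|f_t\|_2^2 .
$$

Distortion is measured by $\|f\|=\sum_\omega|\hat f(\omega)|$, the sum of the moduli of the Fourier coefficients. This norm dominates $\sup|f|$ and satisfies $\|f_1f_2\|\le\|f_1\|\|f_2\|$. We take $n_j$ continuous in $z$ in this norm. For bounded $g$, Eq. (1) then has a unique mild solution, which continues as long as its norm stays finite.

The mean power and the energy are

$$
m(u)=\langle|u|^2\rangle,\qquad H(u)=\langle|u_t|^2-|u|^4\rangle .
$$

The exact periodic soliton sequence of amplitude $\eta$ is

$$
Q(t)=\eta\,\mathrm{dn}(\eta t,k_0),\qquad 2K(k_0)=\eta T .
$$

It exists whenever $\eta T>\pi$, and for large $\eta T$ it is exponentially close to $\sum_n\eta\,\mathrm{sech}[\eta(t-nT)]$. We put $m_0=m(Q)$ and denote the set of all $e^{i\alpha}Q(t-\tau)$ by $\mathcal O$.

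To define the profile, choose an integer $M$ and a pump frequency $p\in\kappa\mathbb Z$ with $p>4M\kappa$. Let

$$
B=\{n\kappa:|n|\le M\},\qquad S=B\cup\{p\}\cup(2p-B),\qquad \varepsilon=1/p,\qquad h=\tfrac45\varepsilon^2 .
$$

For $k\in B$, set

$$
\begin{aligned}
g(k)&=-2\ell(k), & \ell(k)&=\varepsilon^2h\,(1-3hk^2) &&\text{(signal)},\\
g(p)&=4\varepsilon h\,m_0 &&&&\text{(pump)},\\
g(2p-k)&=-2\Gamma(k), & \Gamma(k)&=p^2-\tfrac{16}{3}pk+\tfrac{256}{27}k^2 &&\text{(idler)},
\end{aligned}\tag{2}
$$

and set $g=-g_L$ at every other loop frequency. Only loop frequencies enter Eq. (1), so $g$ can be interpolated smoothly. For large $p$, only the pump line is amplified.

The mechanism is as follows. Two pump photons produce a signal photon and an idler photon, and the idler is absorbed. The Kerr effect reduces the mismatch of this process where the signal is intense, so pulses receive more gain than radiation. Pump depletion fixes the total signal power.

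## III. Stability analysis

### A. Introduction

We launch each sequence with a weak pump seed:

$$
\psi_j(t,0)=e^{i\beta_jt}\left[f_j(t)+p^{-1/2}e^{ipt}\right]. \tag{3}
$$

Let $e(T')$ be the minimum of $H$ over $T'$-periodic functions with $m=m_0$. We use the following facts from Ref. [12] (Lemma 2.1, and Proposition 3.2 with its proof).

- The minimizers are constants if $m_0\le\pi^2/T'^2$. For $T'=T$, the set of minimizers is exactly $\mathcal O$.
- Nonconstant real periodic solutions of $u_{tt}+2u^3=su$ are dn or cn waves.
- A dn wave of minimal period $T$ is determined by its mean power, up to translation and sign.

Put $e_1=e(T)$ and $e_2=e(T/2)$. Since $Q$ has minimal period $T$, we have $e_1<e_2\le-m_0^2$. Define

$$
\mathcal E(u)=H(u)+C_0|m(u)-m_0|,\qquad C_0=8m_0(1+T^2m_0).
$$

Let $f^\sharp$ be the average of $f$ over translations by multiples of $T$. Given $R$ and $E_0$, we call $f$ *admissible* if

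$$
\|f\|_{H^1}\le R,\qquad |m(f^\sharp)-m_0|\le m_0/4,\qquad \mathcal E(f^\sharp)\le E_0 . \tag{4}
$$

**Theorem 1.** *Fix $J\ge1$, $T$ and $\eta$ with $\eta T>\pi$, $R>\|Q\|_{H^1}$, $E_0\in(e_1,e_2)$, and a tolerance $\delta>0$. For all sufficiently large $M$, and then all sufficiently large $p\in\kappa\mathbb Z$, there are $Z$, $C_*$, and $\delta'>0$ with the following property. Let $N\ge1$ be arbitrary, and suppose that*

$$
g_L\ge C_*N^2,\qquad \Delta\beta\ge C_*N\ln(N+1),\qquad \sup_{j,z}\|n_j\|\le1/C_* . \tag{5}
$$

*If all $f_j$ are admissible, then the solution of Eqs. (1)–(3) is global and bounded, and*

$$
\inf_{\alpha,\tau}\left\|\psi_j(\cdot,z)-e^{i(\beta_jt+\alpha)}Q(t-\tau)\right\|\le\delta \tag{6}
$$

*for every $j$ and all $z\ge Z$. If, in addition, each $f_j$ is within $\delta'$ of $\mathcal O$ in $H^1$, then (6) holds for all $z\ge0$.*

The same $\tau$ serves all pulses of a sequence, so their amplitudes, shapes, and relative positions are all controlled. The passband profile and $Z$ do not depend on $N$.

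The input envelope of Ref. [1], with $J=3$, $T=15$, $\eta=1$, and $\gamma=2$, is admissible with a wide margin. Up to exponentially small tail overlaps, $m(f^\sharp)=m_0=2/15$ and $H(f^\sharp)=e_1=-10/225$, whereas $e_2=-m_0^2=-4/225$.

The threshold $e_2$ is sharp. Take $p\in2\kappa\mathbb Z$ and $n_j=0$, and launch minimizers for the period $T/2$. The envelopes then remain $T/2$-periodic, so they stay a fixed distance from $\mathcal O$.

### B. Single-channel transmission

We first study one channel restricted to the lines in $S$. Let $\Pi$ and $P$ be the Fourier projections onto $B$ and $S$. On the finite-dimensional range $\mathcal V$ of $\Pi$, define

$$
F(u)=u_{tt}+2\Pi(|u|^2u).
$$

The differentials of $H$ and $m$ on $\mathcal V$ are $-2(F,\cdot)$ and $2(u,\cdot)$.

A $T$-periodic function satisfies $\sup|u|^2\le m+T(m\langle|u_t|^2\rangle)^{1/2}$. Hence, if $H\le0$ and $0<m\le2m_0$,

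$$
\langle|u_t|^2\rangle\le\langle|u|^4\rangle\le2m^2+T^2m^3,\qquad 0\le\mu:=\frac{\langle2|u|^4-|u_t|^2\rangle}{m}\le C_0 . \tag{7}
$$

For $u\in\mathcal V$ we have $\mu=(F,u)/m$.

**Lemma 1.**

*(a) For all small $d>0$, every $T$-periodic $u$ with $|m-m_0|\le d$ and $H\le e_1+4d$ is within $\delta/4$ of $\mathcal O$ in the norm $\|\cdot\|$.*

*(b) Fix $d>0$ and $E_2<e_2$. For each large $M$ there is $c>0$ such that $\|F(u)-su\|_2\ge c$ for all real $s$ and all $u\in\mathcal V$ with $|m-m_0|\le c$ and $e_1+d\le H\le E_2$.*

*Proof.* (a) A sequence with $m\to m_0$ and $\limsup H\le e_1$ is bounded in $H^1$ by (7). A subsequence converges weakly in $H^1$ and strongly in $\|\cdot\|$. Its limit is a minimizer and therefore lies in $\mathcal O$.

(b) We first show that a $T$-periodic solution of

$$
u_{tt}+2|u|^2u=su,\qquad m(u)=m_0,\qquad s\in\mathbb R, \tag{8}
$$

either lies in $\mathcal O$ or has $H\ge e_2$.

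Stretching a function preserves $m$ and does not increase $H$, so $e(\cdot)$ is nonincreasing. If $|u|$ has period $T/n$ with $n\ge2$, it follows that $H(u)\ge H(|u|)\ge e(T/n)\ge e_2$.

Otherwise $y=|u|^2$ has minimal period $T$. The quantity $\mathcal J=\mathrm{Im}(\bar uu_t)$ is constant. If $\mathcal J\ne0$, the first integral of (8) gives

$$
y_t^2=4(y-y_1)(y_2-y)(y+y_3),\qquad 0<y_1<y_2,\qquad y_1y_2y_3=\mathcal J^2 .
$$

The phase advance of $u$ over one period is then nonzero, with modulus

$$
\int_{y_1}^{y_2}\frac{\sqrt{y_1y_2y_3}\,dy}{y\sqrt{(y-y_1)(y_2-y)(y+y_3)}}<\int_{y_1}^{y_2}\frac{\sqrt{y_1y_2}\,dy}{y\sqrt{(y-y_1)(y_2-y)}}=\pi .
$$

This contradicts periodicity. Thus $\mathcal J=0$, and $u$ is real up to a constant phase. The modulus of a $T$-periodic cn wave has period $T/2$. So $u$ is a dn wave of minimal period $T$, and $u\in\mathcal O$.

By compactness in $\mathcal V$, it remains to exclude exact solutions of $F(u)=su$ with $m=m_0$ and $H\in[e_1+d,E_2]$. Suppose that they exist along a sequence $M\to\infty$. Then $s=\mu$ and $\|u\|_{H^1}$ are bounded by (7), and the equation bounds $u$ in $H^2$. An $H^1$ limit solves (8) with $e_1<H<e_2$, which is impossible. ∎

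Fix $E_0<E_1<E_2<e_2$. Choose $d$ as in part (a), with $e_1+4d<E_1$, and then $M$ as in part (b). The restricted equation is

$$
X_z=\mathbb F(X):=iX_{tt}+2iP(|X|^2X)+\tfrac12g(D)X . \tag{9}
$$

Write

$$
X=u+ae^{ipt}+we^{2ipt},\qquad u,w\in\mathcal V,\qquad \rho=|a|^2=\varepsilon r .
$$

Let $\mathcal K$ be the compact set

$$
|m(u)-m_0|\le m_0/3,\qquad \mathcal E(u)\le E_1,\qquad \tfrac12\le r\le2,\qquad \|w\|_2\le R\varepsilon .
$$

In the rest of this subsection, $m$, $H$, and $F$ are evaluated at $u$. The constants $c,C>0$ and those in $O(\cdot)$ may depend on the fixed parameters, including $M$. They do not depend on $\varepsilon$, $z$, or the initial point.

**Proposition 2.** *For small $\varepsilon$, every solution of (9) that starts in $\mathcal K$ remains in the region*

$$
\mathcal D:\qquad m_0/2\le m\le2m_0,\quad H\le0,\quad \tfrac13\le r\le3,\quad\|w\|_2\le2R\varepsilon .
$$

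*For all $z\ge0$,*

$$
|m-m_0|\le|m(u(0))-m_0|+O(\varepsilon^{1/2}),\qquad H\le\max\{\mathcal E(u(0)),\,e_1+2d\}+O(\varepsilon^{1/2}). \tag{10}
$$

*There is $Z=O(\varepsilon^{-6})$ such that for all $z\ge Z$,*

$$
|m-m_0|+|r-1|\le C\varepsilon^2,\qquad\|w\|_2\le C\varepsilon^3,\qquad H\le e_1+3d . \tag{11}
$$

*Proof.* We derive the estimates while the solution is in $\mathcal D$, and show at the end that it cannot leave.

*Step 1: exact equations.* Since $p>4M\kappa$, the three bands in (9) can be read off separately. The component of $|X|^2X$ at carrier $0$ is

$$
(|u|^2+2\rho+2|w|^2)u+a^2\bar w .
$$

The component at carrier $2p$ is obtained by exchanging $u$ and $w$. The component at carrier $p$ is $(\rho+2|u|^2+2|w|^2)a+2uw\bar a$. In terms of $v=a^2\bar w/\rho$, Eq. (9) gives

$$
\begin{aligned}
u_z&=iF+4i\rho u+4i\Pi(|v|^2u)+2i\rho v-\ell(D)u,\\
r_z&=r\left[4\varepsilon hm_0-8\,\mathrm{Im}\langle u\bar v\rangle\right],\\
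v_z&=-\Lambda(D)v-2i\rho u+i\Pi(Uv),
\end{aligned}\tag{12}
$$

where

$$
\Lambda(k)=\Gamma(k)-i(2p^2-4pk+k^2),\qquad U=8m-4|u|^2+8\|v\|_2^2+8(u,v)-2|v|^2 .
$$

Since $U$ is real and $\Gamma\ge p^2/2$ on $B$,

$$
\|v\|_2\le R\varepsilon e^{-p^2z/2}+O(\varepsilon^3). \tag{13}
$$

Moreover, $u_z=iF+O(\varepsilon)$ and $r_z=O(\varepsilon)$. Thus $m$, $H$, and $r$ change by only $O(\varepsilon)$ on $0\le z\le1$.

*Step 2: elimination of the idler.* Put $\zeta=(1+2i)/5$, so that $\Lambda^{-1}=\varepsilon^2\zeta+O(\varepsilon^3)$. Define

$$
Y=u_{tt}+6\Pi(|u|^2u)-8mu,\qquad W=\Lambda^{-1}u-i\zeta^2\varepsilon^4Y,\qquad V=-2i\rho W .
$$

Up to errors $O(\varepsilon^4)$,

$$
\begin{aligned}
V_z&=2\rho\zeta\varepsilon^2F,\\
-\Lambda V-2i\rho u&=2\rho\zeta\varepsilon^2Y,\\
i\Pi(UV)&=2\rho\zeta\varepsilon^2\left[8mu-4\Pi(|u|^2u)\right].
\end{aligned}
$$

The last two right-hand sides add up to the first. Hence $\tilde v=v-V$ satisfies $\tilde v_z=-\Lambda\tilde v+i\Pi(U\tilde v)+O(\varepsilon^4)$. The estimate used for (13) now gives

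$$
v=V+O(\varepsilon^6)\qquad(z\ge1). \tag{14}
$$

*Step 3: effective equations.* The coefficients of $\Gamma$ in (2) were chosen so that

$$
|\Lambda(k)|^2=5p^2\Gamma(k)+20p^2k^2+O(p).
$$

Consequently $4\,\mathrm{Re}\,\Lambda^{-1}=h(1-5hk^2)+O(\varepsilon^5)$. Using $-i\zeta^2=(4+3i)/25$, we find

$$
4W=A+iA'+O(\varepsilon^5),\qquad A=hu+h^2\left[6u_{tt}+6\Pi(|u|^2u)-8mu\right]. \tag{15}
$$

Here $A'$ is a linear combination of $\varepsilon^2u$, $\varepsilon^3Du$, $\varepsilon^4u_{tt}$, and $\varepsilon^4Y$ with fixed real coefficients. In particular,

$$
(u,iA')=0,\qquad (u,A)=h\left[m-h(6H+8m^2)\right]. \tag{16}
$$

To this order, pump depletion depends on $u$ only through $m$ and $H$, which the flow $u_z=iF$ conserves.

In the equation for $u$ we have

$$
2i\rho v=\rho^2(A+iA')+O(\varepsilon^7),\qquad |v|^2=\tfrac45r^2\varepsilon^6|u|^2+O(\varepsilon^7).
$$

Up to $O(\varepsilon^7)$, the terms $4i\rho u+i\rho^2A'+4i\Pi(|v|^2u)$ therefore have the form

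$$
ic_0(z)u+c_1(z)u_t+ir^2\varepsilon^6\left[c_2u_{tt}+2c_3\Pi(|u|^2u)\right],
$$

where all coefficients are real and $c_2,c_3$ are absolute constants. We absorb the last term, at $r=1$, into a modified energy

$$
\tilde H=\left\langle(1+c_2\varepsilon^6)|u_t|^2-(1+c_3\varepsilon^6)|u|^4\right\rangle ,
$$

whose differential on $\mathcal V$ we write as $-2(\tilde F,\cdot)$. The vector $G=i\tilde F+ic_0u+c_1u_t$ is orthogonal to both $u$ and $\tilde F$. It therefore changes neither $m$ nor $\tilde H$.

Set

$$
x=m-m_0,\qquad q=m-h(6\tilde H+8m^2),\qquad \xi=rq-m_0 .
$$

Equations (14)–(16) give $\mathrm{Im}\langle u\bar v\rangle=\rho hq/2+O(\varepsilon^6)$. Inserting $\ell$ from (2), we obtain for $z\ge1$

$$
u_z=G+\varepsilon^2h\left[(r^2-1)u+h(3F-8mu)\right]+O(\varepsilon^7+\varepsilon^6|r-1|), \tag{17}
$$

$$
r_z=-4\varepsilon h\,r\xi+O(\varepsilon^6). \tag{18}
$$

*Step 4: relaxation of the power.* Note that $(r-1)m=\xi-x+O(\varepsilon^2)$. Let $\lambda=2\varepsilon^2h(r+1)$, which is comparable to $\varepsilon^4$. Equations (17) and (18) give

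$$
\begin{aligned}
x_z&=\lambda(\xi-x)+O(\varepsilon^6),\\
\tilde H_z&=-\mu x_z+O(\varepsilon^6),\\
\xi_z&=-4\varepsilon h\,rq\,\xi+O\!\left(\varepsilon^4|x|+\varepsilon^4|\xi|+\varepsilon^6\right).
\end{aligned}\tag{19}
$$

Thus $\Phi=|x|+\varepsilon^{1/2}|\xi|$ satisfies, almost everywhere,

$$
\Phi_z\le-c\left(\varepsilon^4|x|+\varepsilon^{7/2}|\xi|\right)+C\varepsilon^6\le-c\varepsilon^4\Phi+C\varepsilon^6 . \tag{20}
$$

Put $z_1=\varepsilon^{-5}$. Integrating the first inequality gives $\int_1^z\lambda|\xi|\,dz=O(\varepsilon^{1/2})$ for $z\le z_1$. The first line of (19) then yields

$$
|x(z)|+\int_1^z|x_z|\,dz\le|x(1)|+O(\varepsilon^{1/2}).
$$

Using the second line of (19), the bound $|\mu|\le C_0$, and Step 1, we conclude that for $0\le z\le z_1$,

$$
|x(z)|\le|x(0)|+O(\varepsilon^{1/2}),\qquad \mathcal E(u(z))\le\mathcal E(u(0))+O(\varepsilon^{1/2}). \tag{21}
$$

For $z\ge z_1/2$, inequality (20) gives $x=O(\varepsilon^2)$. The third line of (19) then gives $|\xi|_z\le-c\varepsilon^3|\xi|+C\varepsilon^6$. Therefore

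$$
x=O(\varepsilon^2),\qquad\xi=O(\varepsilon^3),\qquad r-1=O(\varepsilon^2)\qquad(z\ge z_1). \tag{22}
$$

*Step 5: relaxation of the pulse shape.* For $z\ge z_1$, define

$$
s=\frac{2}{3m_0}\left(\frac xh-6\tilde H-4m_0^2\right),
$$

which is $O(1)$ by (22). Expanding $r=(m_0+\xi)/q$ gives $r^2-1-8hm=-3hs+O(\varepsilon^3)$. Equation (17) becomes

$$
u_z=G+\nu\,(F-su)+O(\varepsilon^7),\qquad\nu=3\varepsilon^2h^2=\tfrac{48}{25}\varepsilon^6 . \tag{23}
$$

It follows that

$$
\tilde H_z=-2\nu(F,F-su)+O(\varepsilon^7),\qquad m_z=2\nu(u,F-su)+O(\varepsilon^7).
$$

Consider

$$
L=\tilde H+\tfrac34hm_0s^2=H+O(\varepsilon^2).
$$

The definition of $s$ gives $L_z=\tilde H_z+s(m_z-6h\tilde H_z)$, so

$$
L_z=-2\nu\|F-su\|_2^2+O(\varepsilon^7). \tag{24}
$$

By Lemma 1(b), $L_z\le-c\varepsilon^6$ whenever $e_1+2d\le L\le(E_1+E_2)/2$. By (21), $L(z_1)<(E_1+E_2)/2$. Hence $L$ never exceeds $\max\{L(z_1),e_1+2d\}$, and $L\le e_1+2d$ beyond a distance $Z=O(\varepsilon^{-6})$. Together with (13), (21), and (22), this proves (10) and (11).

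Finally, (10) and (13) keep $m$, $H$, and $w$ strictly inside the bounds that define $\mathcal D$. By (18), $r_z>0$ at $r=1/3$ and $r_z<0$ at $r=3$. The solution therefore never leaves $\mathcal D$. ∎

### C. $N$-channel transmission

We return to Eq. (1) and write

$$
\psi_j=e^{i(\beta_jt-\beta_j^2z)}\phi_j(t-2\beta_jz,z),\qquad X_j=P\phi_j,\qquad\chi_j=(1-P)\phi_j .
$$

This change of frame preserves $\|\cdot\|$. In the frame of channel $j$, the intensity of channel $l$ is evaluated at $t+2(\beta_j-\beta_l)z$. The remainder $\chi_j$ contains the radiative sidebands and all deviations from $T$-periodicity.

Now fix $\varepsilon$. Constants may henceforth depend on $\varepsilon$ and $Z$, but not on $N$, $g_L$, or the carriers. Let $b\ge1$ bound $\|X\|$ on $\mathcal D$ and $\|f\|$ for admissible $f$.

**Lemma 3.** *Given $0<\sigma<1$, the following holds if $C_*$ in (5) is large enough. Suppose that $X_j(z_0)\in\mathcal K$ and $\|\chi_j(z_0)\|\le b$ for all $j$. Let $X_j^0$ solve (9) with $X_j^0(z_0)=X_j(z_0)$. Then the solution of (1) exists on $[z_0,z_0+2Z]$, and there are real phases $\theta_j(z)$ such that on this interval*

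$$
\|e^{-i\theta_j}X_j-X_j^0\|\le\sigma,\qquad\|\chi_j\|\le\|\chi_j(z_0)\|+\sigma .
$$

*Moreover, $\|\chi_j\|\le\sigma$ on $[z_0+Z,z_0+2Z]$.*

*Proof.* We argue as long as all $\|\phi_l\|\le4b$. The nonlinear and forcing terms in each equation then have norm at most $CN$. Duhamel's formula gives

$$
\|\chi_j(z)\|\le e^{-g_L(z-z_0)/2}\|\chi_j(z_0)\|+CN/g_L . \tag{25}
$$

In the equation for $X_j$, the terms containing some $\chi_l$ are bounded by $CN\max_l\|\chi_l\|$. Their integral over the interval is at most $CN^2/g_L$.

Remove the mean cross-phase modulation by setting

$$
\theta_j=4\sum_{l\ne j}\int_{z_0}^zm(X_l)\,dz,\qquad\tilde X_j=e^{-i\theta_j}X_j .
$$

Then

$$
\partial_z\tilde X_j=\mathbb F(\tilde X_j)+\sum_{l\ne j}\sum_\omega e^{2i\omega(\beta_j-\beta_l)z}\,\mathcal C_\omega(\tilde X_l,\tilde X_j)+\mathcal R_j . \tag{26}
$$

Here $\omega$ runs over the finitely many nonzero differences of elements of $S$, so $|\omega|\ge\kappa$. The $\mathcal C_\omega$ are fixed cubic polynomials, and $\int\|\mathcal R_j\|\,dz\le C(N^2/g_L+1/C_*)$.

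Since $\|\partial_z\tilde X_l\|\le CN$, one integration by parts bounds the integral of each oscillating term by $CN/(|j-l|\Delta\beta)$. The field $\mathbb F$ is Lipschitz on the ball of radius $4b$, with a constant independent of $N$ and $g_L$. Summing over $l$ and applying Gronwall's inequality gives

$$
\|\tilde X_j-X_j^0\|\le C\left(\frac{N^2}{g_L}+\frac{N\ln(N+1)}{\Delta\beta}+\frac1{C_*}\right)\le\frac{3C}{C_*}.
$$

For large $C_*$, this estimate and (25) give the stated bounds. They also give $\|\phi_j\|\le2b+2\sigma<4b$, so the argument extends over the whole interval. ∎

*Proof of Theorem 1.* For the input (3), the signal component is $u=\Pi f_j^\sharp$. Projection does not increase $\langle|u_t|^2\rangle$, and $\|f_j^\sharp-\Pi f_j^\sharp\|\to0$ as $M\to\infty$, uniformly over admissible inputs. The $H^1$ bound also gives

$$
r=1+O(\varepsilon^{1/2}),\qquad\|w\|_2\le\frac{R}{2p-M\kappa}\le\tfrac47R\varepsilon .
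$$

For large $M$ and then large $p$, the points $X_j(0)$ therefore lie in a compact subset of the interior of $\mathcal K$. Also $\|\chi_j(0)\|\le b$. We further take $p$ so large that the pump and idler together have norm at most $\delta/4$ on $\mathcal D$.

The conditions (11) define a compact subset $\mathcal K'$ of the interior of $\mathcal K$. By Lemma 1(a), every point of $\mathcal K'$ is within $\delta/2$ of $\mathcal O$. Choose $\sigma<\min\{1,\delta/8\}$ so that the closed $\sigma$-neighborhood of $\mathcal K'$ lies in $\mathcal K$.

Apply Lemma 3 with $z_0=0$. For $Z\le z\le2Z$, Proposition 2 places $X_j^0$ in $\mathcal K'$. Both $\mathcal K$ and $\mathcal O$ are invariant under constant phases. Hence on this interval (6) holds, $X_j\in\mathcal K$, and $\|\chi_j\|\le\sigma$. The hypotheses of Lemma 3 thus hold again at $z_0=Z$, with the same constants. Induction proves global existence, boundedness, and (6) for all $z\ge Z$.

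It remains to treat $0\le z\le Z$ for inputs close to $\mathcal O$. For small $\delta'$ and large $M$, we have

$$
|m(\Pi f_j)-m_0|\le d/2,\qquad\mathcal E(\Pi f_j)\le e_1+2d,\qquad\|\chi_j(0)\|\le\delta/4 .
$$

Then (10) and Lemma 1(a) keep $X_j^0$ within $\delta/2$ of $\mathcal O$. By Lemma 3, the total distortion is at most $\delta/2+\delta/4+2\sigma\le\delta$. ∎

### D. Transmission in a single waveguide

In a single waveguide we use one equation for the total field, which retains all interchannel four-wave mixing:

$$
i\psi_z+\psi_{tt}+2|\psi|^2\psi=\tfrac i2\,g_s(D)\psi+in . \tag{27}
$$

Set $g_s(\beta_j+\omega)=g(\omega)$ for $\omega\in S$ and $1\le j\le N$, and set $g_s=-g_L$ elsewhere.

**Theorem 2.** *Choose $M$, $p$, and $Z$ as in Theorem 1, and fix $N$. Let $\psi(t,0)$ be a sum of $N$ admissible inputs (3). If $g_L$ and $\Delta\beta$ are sufficiently large and $\sup_z\|n\|$ is sufficiently small, then the solution of (27) is global, and for all $z\ge Z$,*

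$$
\inf_{\alpha_j,\tau_j}\Big\|\psi(\cdot,z)-\sum_{j=1}^Ne^{i(\beta_jt+\alpha_j)}Q(t-\tau_j)\Big\|\le N\delta .
$$

*Proof.* Constants may now depend on $N$. Let $X_j$ be the part of $\psi$ on the lines $\beta_j+S$, written in the frame of channel $j$. Let $\chi$ be the rest of $\psi$. The spectral tails of the other inputs change $X_j(0)$ by $O(1/\Delta\beta)$, so $X_j(0)\in\mathcal K$. As in (25), $\chi$ decays to $O(1/g_L)$, and its integrated effect on the $X_j$ is $O(1/g_L)$.

Each remaining cubic term couples four lines with $\Omega_1+\Omega_2-\Omega_3=\Omega_4\in\beta_j+S$. In the moving frames it oscillates in $z$ with frequency

$$
2(\Omega_1-\Omega_4)(\Omega_2-\Omega_4)+O(p^2).
$$

For large $\Delta\beta$ there are three cases.

1. Both $\Omega_1$ and $\Omega_2$ belong to channel $j$. Then so does $\Omega_3$, and the term is part of $\mathbb F(X_j)$.
2. One of $\Omega_1,\Omega_2$ lies in another channel and the other equals $\Omega_4$. These terms sum to $4i\sum_{l\ne j}m(X_l)X_j$, which the phase $\theta_j$ removes.
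3. Otherwise one factor in the product has modulus at least $\Delta\beta/2$, and the other is a nonzero multiple of $\kappa$. Integration by parts bounds the integral of the term by $O(1/\Delta\beta)$.

The conclusion of Lemma 3 therefore holds, with the bound $b$ replaced by $Nb$. The induction in the proof of Theorem 1 completes the argument. ∎

## IV. Conclusions

We proved that Kerr nonlinearity and fixed linear gain-loss suffice to stabilize periodic multichannel soliton transmission at all distances. This extends the stabilization of Ref. [1] from finite-distance simulations with two and three channels to a theorem for any number of channels, with arbitrarily small distortion. The theorem covers a large explicit set of inputs and small persistent perturbations, and the construction also works in a single waveguide.

The result has two limitations. First, the design is asymptotic. It uses a comb profile with large losses and wide channel spacing, and we have not evaluated the thresholds for $M$, $p$, and $C_*$. It makes no claim about the flat-top profile with $g_L=0.5$ used in Ref. [1]. Second, as in that work, the sequences are periodic, so arbitrary bit patterns are not covered.
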